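\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\title[Geometric realisation of involutions of $OG10$ type]{Geometric Realisation of Symplectic Birational Involutions of Manifolds of $OG10$ type}
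\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquand and Muller showed, with the help of a computer, that the symplectic birational involutions of manifolds of $OG10$ type fall into six classes, and they realised three of these geometrically. We construct the other three explicitly, from the Cayley cubic surface, the determinantal cubic threefold and the Segre cubic. We also prove the classification without a computer. More generally, we show that a finite group of symplectic birational transformations can be realised by affine transformations of the Jacobian fibration of an $ADE$ cubic fourfold or of a $K3$ surface of degree two exactly when its invariant lattice is isotropic. This includes every group of prime order.
\end{abstract}
\maketitle

\section{Introduction}

A manifold $X$ of $OG10$ type has no nontrivial symplectic automorphism of finite order \cite{GGOV}, but it can have symplectic birational transformations of finite order. These are classified through their action on the lattice $\Lambda\cong H^2(X,\bZ)$. Marquand and Muller \cite{MMa} found exactly six conjugacy classes of involutions. Their proof rests on a computer enumeration of twelve genera, which together contain more than thirteen thousand lattices. Three of the classes arise from smooth cubic fourfolds, through the intermediate Jacobian fibration of \cite{LSV,Sac}. The other three, called \emph{exceptional}, were obtained only from the Torelli theorem.

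The same authors later classified all finite groups $G$ of symplectic birational transformations, again by computer \cite{MMb}. They related $G$ to automorphisms of a smooth cubic fourfold whenever the invariant lattice $\Lambda^G$ contains the unimodular hyperbolic plane $U$. This condition fails for each exceptional involution. Involutions induced by $K3$ surfaces are treated in \cite{FGG}, and the geometry of the involution with coinvariant lattice $E_8(-2)$ is studied in \cite{Mar26}. To our knowledge, the exceptional involutions have not been constructed before.

We construct them by allowing the cubic fourfold to be singular, and by composing with a translation. By a \textbf{Jacobian fibration} we mean one of the following families $J\to B^\circ$ of abelian fivefolds over an open subset of $B\cong\bP^5$:
\begin{itemize}
\item[(a)] the intermediate Jacobians of the smooth hyperplane sections of a cubic fourfold $V$ with at most $ADE$ singularities;
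\item[(b)] the Jacobians of the smooth curves in $|2h|$, where $h$ is a nef class of square $2$ on a $K3$ surface $S$.
\end{itemize}
In both cases $J$ has a compactification of $OG10$ type (Theorem \ref{thm:jac}). An automorphism $\phi$ of $V\subset\bP^5$, or of $(S,h)$, induces an automorphism $\phi_*$ of $J$. We call a birational transformation \textbf{affine} if it has the form $s\pm\phi_*$, that is, $\pm\phi_*$ followed by the translation by a rational section $s$.

\begin{theorem}\label{thm:main}
The symplectic birational involutions of manifolds of $OG10$ type form six conjugacy classes in $O(\Lambda)$. Each class is realised by an affine involution $f$ of the Jacobian fibration of a cubic fourfold $V$, as follows.
\begin{center}
\footnotesize\setlength{\tabcolsep}{4pt}\renewcommand\arraystretch{1.4}
\begin{tabular}{lllllll}
\toprule
& $\Lambda_-$ & Rank & On $A_\Lambda$ & Equation of $V$ & Nodes & $f$\\
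\midrule
$(1)$ & $E_6(-2)$ & $6$ & $-\id$ & $g+y^2l$ & $0$ & $-\phi_*$\\
$(2)$ & $E_8(-2)$ & $8$ & $\id$ & $g+y_0^2l_1+y_0y_1l_2+y_1^2l_3$ & $0$ & $\phi_*$\\
$(3)$ & $M(-1)$ & $10$ & $-\id$ & $g+\sum_{0\le i\le j\le2}y_iy_jl_{ij}$ & $0$ & $-\phi_*$\\
$(4)$ & $D_{12}^+(-2)$ & $12$ & $\id$ & $\det(A+y_0A')+y_0y_1l_2+y_1^2l_3$ & $4$ & $s+\phi_*$\\
$(5)$ & $G_{12}$ & $12$ & $-\id$ & $\det Q+y^2l$ & $6$ & $s-\phi_*$\\
$(6)$ & $G_{16}$ & $16$ & $-\id$ & $g_{\mathrm{Segre}}+y^2l$ & $10$ & $s-\phi_*$\\
\bottomrule
\end{tabular}
\end{center}
Here the six coordinates are split into two groups $x,y$, and $\phi(x,y)=(x,-y)$. The cubic form $g$ and the linear forms $l,l_i,l_{ij}$ are general forms in $x$. The matrices $Q$ and $A$ are a general and a general symmetric $3\times3$ matrix of linear forms in $x$, and $A'$ is a general constant skew-symmetric matrix. The section $s$ is the Abel--Jacobi image of the difference between a linear section of $V$ and an explicit surface of degree three, given in Section \ref{sec:examples}.
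\end{theorem}

The numbering and the names of the coinvariant lattices $\Lambda_-$ are those of \cite{MMa}, where the list of six classes and the realisations (1)--(3) are proved. The new content is the realisation of (4)--(6), and a proof of the list that uses neither a computer nor the Leech lattice. The proof also identifies the two lattices that appear in \cite{MMa} as Gram matrices. The lattice $G_{12}(-1/2)$ is the orthogonal complement of $A_2$ in the unimodular lattice $(E_7^2)^+$, and $G_{16}$ is built from $E_6$ and a binary code of length ten.

Affine transformations account for much more than involutions. Our second theorem determines exactly which finite groups they realise.

\begin{theorem}\label{thm:groups}
Let $X$ be a manifold of $OG10$ type, and let $G\subset\Bir(X)$ be a finite symplectic group. The following are equivalent.
\begin{enumerate}
\item The lattice $H^2(X,\bZ)^G$ contains a nonzero isotropic vector.
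\item There are a compactified Jacobian fibration $X'$, a group $G'$ of affine symplectic transformations of $X'$, and an isometry $H^2(X,\bZ)\cong H^2(X',\bZ)$ that conjugates $G$ to $G'$.
\end{enumerate}
These conditions hold if $H^2(X,\bZ)^G$ has rank at least $5$, and also if $G$ has prime order.
\end{theorem}

The remaining groups have an anisotropic invariant lattice of rank $3$ or $4$. They preserve no Lagrangian fibration, and we do not construct them. Among them is a cyclic group of order $14$ (Remark \ref{rem:14}).

Several ideas are borrowed. Passing from an invariant hyperbolic plane to a cubic fourfold is the method of \cite[\S4]{MMa}, which we apply to a single isotropic vector. Our constructions are modelled on the translations by $2$-torsion sections of elliptic $K3$ surfaces \cite{vGS}. The compactification of $J$ relies on a degeneration theorem of Sacc\`a \cite{Sac}. She applied it to smooth and mildly singular cubics, such as those with one node, and she described the sections for smooth cubics by the Abel--Jacobi map. On the lattice side we use the shadows of Conway, Sloane and Rains \cite{CS90,RS}, and harmonic theta series in the manner of Venkov \cite[Chapter 18]{CS}.

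\subsection*{Outline}
Section \ref{sec:prelim} gathers the results that we quote. Sections \ref{sec:theta} and \ref{sec:16} show that there are at most six classes of involutions. Section \ref{sec:jac} studies Jacobian fibrations and proves Theorem \ref{thm:groups}. Section \ref{sec:geo} constructs the exceptional involutions and finishes the proof of Theorem \ref{thm:main}.

\subsection*{Notations}
For a lattice $T$, we write $T^*$ for its dual, $A_T=T^*/T$ for its discriminant group, and $T(m)$ for the group $T$ with the form multiplied by $m$. The $ADE$ lattices are positive definite, and a root of a positive definite lattice is a vector of norm $2$. The invariant and coinvariant lattices of a group $G$ are $T^G$ and $T_G$. For an involution we write $T_+$ and $T_-$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Torelli theorem}
We write
\[\Lambda=U\oplus L,\qquad L=U^2\oplus E_8(-1)^2\oplus A_2(-1),\]
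and fix isotropic vectors $e,e'\in U$ with $(e,e')=1$. In $\Lambda$ or $L$, a \textbf{short root} is a vector of square $-2$, and a \textbf{long root} is a vector of square $-6$ and divisibility $3$. The reflection in a root of either kind is integral. The form on $A_\Lambda\cong\bZ/3\bZ$ is anisotropic, so every primitive isotropic vector of $\Lambda$ has divisibility one and is equivalent to $e$ under $O(\Lambda)$.

We call a finite group $G\subset O(\Lambda)$ \textbf{admissible} if $\Lambda_G$ is negative definite and contains no short or long root. If $X$ is projective of $OG10$ type, the hyperplanes orthogonal to the roots in $\NS(X)$ divide the positive cone into \textbf{chambers}.

\begin{theorem}[{\cite{Mark,MO,MW,Ono}; see \cite[\S3]{MMb}}]\label{thm:torelli}
A finite subgroup of $O(\Lambda)$ is induced by symplectic birational transformations of some manifold of $OG10$ type if and only if it is admissible. Moreover, let $X$ be projective of $OG10$ type.
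\begin{enumerate}
\item An orientation preserving Hodge isometry of $H^2(X,\bZ)$ that preserves the chamber containing the ample cone is induced by a unique birational transformation.
\item A short root in $\NS(X)$ of positive degree is effective. The class of a prime divisor of negative square is proportional to a root.
\end{enumerate}
\end{theorem}

Let $\iota$ be an admissible involution, and put $r=\rank\Lambda_-\le21$. We call $\iota$ \textbf{stable} if it acts trivially on $A_\Lambda$. Since $\Lambda$ is unimodular at $2$, the $2$-parts of $A_{\Lambda_+}$ and $A_{\Lambda_-}$ are anti-isometric, and isomorphic to $\Lambda/(\Lambda_+\oplus\Lambda_-)\cong\bF_2^a$ for some $a$. In particular
\begin{equation}\label{eq:ra}
r+a\le24.
\end{equation}
Away from $2$ we have $\Lambda=\Lambda_+\oplus\Lambda_-$. So $A_\Lambda$ is the odd part of $A_{\Lambda_+}$ if $\iota$ is stable, and of $A_{\Lambda_-}$ otherwise. The other lattice is $2$-elementary.

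\subsection{Cubic fourfolds}
The primitive cohomology of a smooth cubic fourfold is isometric to $L(-1)$. Let $\calD\subset\bP(L\otimes\bC)$ be the period domain, and let $L_\omega$ be the weight two Hodge structure defined by $\omega\in\calD$.

\begin{theorem}[\cite{Laz09,Laz10,Loo}]\label{thm:LL}
Cubic fourfolds with at most $ADE$ singularities are GIT stable, and the period map extends to an open embedding of their moduli space. Its image consists of the periods orthogonal to no long root. Such a cubic is smooth if and only if its period is orthogonal to no short root.
\end{theorem}

Let $V=\{F=0\}$ have $ADE$ singularities. The monodromy of the smooth cubics near $V$ is finite. On a finite cover of a neighbourhood of $F$, the period map therefore lifts to a holomorphic map $\wp$ with values in $\calD$, which is open by Theorem \ref{thm:LL}. We call its value $\omega$ over $F$ a \textbf{period} of $V$. The vanishing cycles span a sublattice of $L$, the orthogonal sum of the Milnor lattices of the singular points.

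\begin{lemma}\label{lem:vanishing}
The short roots orthogonal to $\omega$ are the short roots of the vanishing lattice of $V$.
\end{lemma}
\begin{proof}
The local monodromy fixes $\omega$, so the vanishing cycles are orthogonal to $\omega$. Conversely, let $\delta$ be a short root orthogonal to $\omega$. The image of $\wp$ contains a very general point of $\delta^\perp$. The corresponding cubic is singular, and its vanishing cycles can only be $\pm\delta$. They lie in the vanishing lattice of $V$.
\end{proof}

For a smooth cubic fourfold, every Hodge isometry of the primitive cohomology that is trivial on the discriminant group comes from a unique automorphism \cite[Proposition 1.3]{Zhe}. There are two kinds of antisymplectic involutions. In suitable coordinates they fix the equation and change the sign of one, respectively three, variables. Their invariant lattices in primitive cohomology have rank $6$, respectively $10$ \cite[Theorem 1.1]{Mar23}.

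\subsection{Lagrangian fibrations}

\begin{theorem}[{\cite{LSV,Sac}, \cite[Theorem 4.6]{DMS}}]\label{thm:LSV}
The Jacobian fibration of a general cubic fourfold $V$ extends to a Lagrangian fibration $\pi\colon X\to B$ of a projective manifold of $OG10$ type. There is a Hodge isometry $H^2(X,\bZ)\cong U\oplus L_\omega$ sending $\pi^*\calO(1)$ to $e$, where $\omega$ is a period of $V$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.19]{Sac}}]\label{thm:sacca}
Let $\Delta$ be a disc, and let $\mathcal M\to\bP^n\times\Delta$ be a projective morphism such that $\mathcal M_t\to\bP^n$ is a Lagrangian fibration of an irreducible holomorphic symplectic manifold for $t\ne0$. Suppose that $\mathcal M_0$ has a reduced component $Y$ that is not uniruled, and that an open subset of $Y$, disjoint from the other components, is fibred in abelian varieties over an open subset of $\bP^n$. Then, after a finite base change and a modification of the central fibre, $\mathcal M$ becomes a smooth proper family of irreducible holomorphic symplectic manifolds with Lagrangian fibrations over $\bP^n$. The new central fibre is birational to $Y$ over $\bP^n$.
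\end{theorem}

\section{Coinvariant lattices via theta series}\label{sec:theta}

The goal of this section is the following statement.

\begin{theorem}\label{thm:theta}
Every admissible involution $\iota$ is of one of the following kinds.
\begin{enumerate}
\item It is stable, and $\Lambda_-\cong E_8(-2)$ or $D_{12}^+(-2)$. Thus $r=a\in\{8,12\}$.
\item It is not stable, and $\Lambda_-(-1/2)$ is the orthogonal complement of $A_2$ in $E_8$, $D_{12}^+$ or $(E_7^2)^+$. Thus $r=a\in\{6,10,12\}$, and $r$ determines $\Lambda_-$.
\item It is not stable, $(r,a)=(16,8)$, and $\Lambda_-^*$ has no vector of square $-2/3$.
\end{enumerate}
\end{theorem}

We first attach to $\iota$ a $2$-elementary lattice without roots. We then count short vectors in its dual by means of modular forms. In almost every rank the count is contradictory.

\subsection{A $2$-elementary lattice}
Put $\Gamma=\Lambda_-(-1)$. If $\iota$ is stable, let $P=\Gamma$. Otherwise the elements of order three have square $2/3$ in $A_\Gamma$, and square $4/3$ in $A_{A_2(2)}$. Gluing them gives an even overlattice $P\supset\Gamma\oplus A_2(2)$ of index three. This is a variant of the gluing with $E_6$ used in \cite{LZ}.

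In both cases $P$ is $2$-elementary. Its rank $n$ and the length $\ell$ of $A_P$ are $(r,a)$ in the stable case, and $(r+2,a+2)$ otherwise. So $n\le23$. Also $n\equiv\ell\bmod2$, because the form on $P/2P$ is alternating with radical of dimension $\ell$.

The lattice $P$ has no roots. Indeed, $\Gamma\oplus A_2(2)$ has none. Any other vector of $P$ has a component of norm at least $4/3$ along $A_2(2)$. If it were a root, its component $x\in\Gamma^*$ would have order three in $A_\Gamma$ and norm $2/3$, and $3x$ would be a long root in $\Lambda_-$.

Set
\[D=P^*(2),\qquad \eps=(\det D)^{-1/2}=2^{(\ell-n)/2}\in\{1,\tfrac12,\tfrac14,\dots\}.\]
Then $D$ is integral and $D^*\cong P(1/2)$. Hence all norms in $D^*\supset D$ are integers, and none equals $1$. By \eqref{eq:ra},
\begin{equation}\label{eq:eps}
\eps\le2^{12-n}\ \text{ if $\iota$ is stable},\qquad
\eps\le2^{14-n}\ \text{ and }\ A_2\subset D\ \text{ otherwise}.
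\end{equation}
The copy of $A_2$ consists of the halves of the vectors of $A_2(2)$.

\subsection{Theta series and the shadow}
The \textbf{shadow} of $D$ is
\[\calS=\{u\in D\otimes\bQ : 2(u,x)\equiv x^2\bmod2\text{ for all }x\in D\}.\]
It is a coset of $D^*$, and $\calS=-\calS$. Put $q=e^{\pi i\tau}$ and $\Theta_{T,h}=\sum_{x\in T}h(x)q^{x^2}$. We use the Jacobi series
\[\theta_2=2q^{1/4}(1+q^2+\cdots),\quad\theta_3=1+2q+2q^4+\cdots,\quad\theta_4=1-2q+2q^4-\cdots,\]
and the modular function $\lambda=\theta_2^4/\theta_3^4=1-\theta_4^4/\theta_3^4=16q+\cdots$.

\begin{lemma}\label{lem:poly}
Let $h$ be a homogeneous harmonic polynomial of degree $d\in\{0,2\}$. There is a polynomial $p_h$ of degree at most $(n+2d)/4$ such that
\begin{align*}
\Theta_{D,h}&=\theta_3^{n+2d}\,p_h(\lambda),\\
\Theta_{D^*,h}&=(-1)^{d/2}\eps^{-1}\theta_3^{n+2d}\,p_h(1-\lambda),\\
\Theta_{\calS,h}&=(-1)^{d/2}\eps^{-1}\theta_2^{n+2d}\,p_h(-\theta_4^4/\theta_2^4).
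\end{align*}
\end{lemma}
\begin{proof}
Let $\psi=\Theta_{D,h}/\theta_3^{n+2d}$. Poisson summation gives
\[\psi(-1/\tau)=(-1)^{d/2}\eps\,\frac{\Theta_{D^*,h}(\tau)}{\theta_3(\tau)^{n+2d}},\qquad
\psi(1-1/\tau)=(-1)^{d/2}\eps\,\frac{\Theta_{\calS,h}(\tau)}{\theta_2(\tau)^{n+2d}}.\]
Norms in $D^*$ are integers, so $\psi(\tau)$ and $\psi(-1/\tau)$ both have period $2$. Thus $\psi$ is invariant under the principal congruence subgroup of level two, and is a holomorphic function of $\lambda\in\bC\setminus\{0,1\}$. It is bounded near $0$ and $1$. By the second formula, it has a pole of order at most $(n+2d)/4$ at infinity.
\end{proof}

Take $h=1$ and write $p=p_1$. Both $\Theta_{D,1}$ and $\Theta_{D^*,1}$ are $1+O(q^2)$, so
\[p(0)=1,\quad p'(0)=-n/8,\quad p(1)=\eps,\quad p'(1)=n\eps/8.\]
As $\deg p\le5$, there are numbers $\alpha,\beta$ with
\begin{gather*}
p=1-\tfrac n8\lambda+c_2\lambda^2+c_3\lambda^3+\lambda^2(1-\lambda)^2(\alpha+\beta\lambda),\\
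c_2=\tfrac n4-3+(3-\tfrac n8)\eps,\qquad c_3=(1-\eps)(2-\tfrac n8).
\end{gather*}
Let $m_j$ be the number of vectors of norm $j$ in $D$. Expanding $\theta_3^np(\lambda)$, we find
\begin{equation}\label{eq:m}
\begin{aligned}
m_2&=-2n^2+14n+256(c_2+\alpha),\\
m_3&=\tfrac43n(n-1)(n-2)-4n(n^2-9n+22)\\
&\qquad+512(n-8)c_2+512(n-24)\alpha+4096(c_3+\beta).
\end{aligned}
\end{equation}
Finally, suppose that $\deg p\le j$, and let $b_j$ be the coefficient of $\lambda^j$. By Lemma \ref{lem:poly},
\begin{equation}\label{eq:shadow}
\#\{u\in\calS:u^2=n/4-j\}=(-1)^j\,2^{n-4j}\,b_j/\eps.
\end{equation}

\subsection{Proof of Theorem \ref{thm:theta}}

\textbf{Case 1: $n\le15$.} Here $\alpha=\beta=0$. If $n\le11$ then $c_3=0$, and if $n\ge12$ then $c_3\le0$ by \eqref{eq:shadow}. Either way $\eps=1$. So $D$ is unimodular without vectors of norm $1$, and $P\cong D(2)$. By Kneser's classification \cite[Table 16.7]{CS}, $D$ is one of $E_8$, $D_{12}^+$, $(E_7^2)^+$ and $A_{15}^+$. By \eqref{eq:eps} we have $n\le12$ in the stable case, and $n\le14$ otherwise. In each of these lattices all copies of $A_2$ are equivalent under $O(D)$. This gives (1) and (2).

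\textbf{Case 2: $20\le n\le23$.} For these four values of $n$, the formulas \eqref{eq:m} give
\[m_3+2(24-n)m_2=-2^{26-n}+512(32-n)\eps+4096\beta,\]
and $\beta\le0$ by \eqref{eq:shadow}. If $\iota$ is stable, the right side is negative by \eqref{eq:eps}. Otherwise it is at most $2^{23-n}(24-n)$. Then $m_2\le4$, which contradicts $A_2\subset D$.

\textbf{Case 3: $16\le n\le19$.} Here $\beta=0$. Let $\nu$ be the number of shadow vectors of norm $(n-16)/4$, so that $\alpha=2^{16-n}\nu\eps$. If $u\neq\pm u'$ were two such vectors, then $u+u'$ and $u-u'$ would be nonzero vectors of $D^*$ whose norms add up to less than $4$. Hence $\nu\le2$. For $n=16$ we have $\nu\le1$, with equality exactly when $D$ is even. For $n=17$ we have $\nu=0$, since $2u\in D^*$ would have norm $1$. Now \eqref{eq:m} reads
\[\renewcommand\arraystretch{1.3}
\begin{array}{c|cccc}
n&16&17&18&19\\\hline
m_2&256(1+\nu)\eps-32&224\eps-20&64(3+\nu)\eps-12&32(5+\nu)\eps-8
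\end{array}\]

Suppose first that $\iota$ is stable. Then $m_2\ge0$ and \eqref{eq:eps} force $n=16$, $\nu=1$ and $\eps=1/16$. So $\Lambda_+$ has rank $8=a$, and the $2$-part of its discriminant form has integer values. It follows that $\Lambda_+=T(2)$ with $T$ even, of signature $(3,5)$ and determinant $-3$. By Milgram's formula, $T$ has the discriminant form of $A_2(-1)$. Scaling by $2$ changes the sign of a form on $\bZ/3\bZ$. So the $3$-part of $A_{\Lambda_+}$ is not isometric to $A_\Lambda$, a contradiction.

Suppose now that $\iota$ is not stable. Then $m_2\ge6$ and \eqref{eq:eps} leave four possibilities:
\begin{itemize}
\item[(i)] $n=16$, $\nu=1$, $\eps=1/4$;
\item[(ii)] $n=16$, $m_2=32$;
\item[(iii)] $n=17$, $\eps=1/8$, $m_2=8$;
\item[(iv)] $n=18$, $\eps=1/16$, $m_2=8$.
\end{itemize}
In (i) the lattice $\Lambda_+(1/2)$ would be even unimodular of signature $(3,7)$, which is impossible.

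To exclude (ii) and (iii), let $\calS_1$ be the set of shadow vectors of norm $(n-12)/4$. In (ii) it is empty, because either $\calS=D^*$, or $\alpha=c_3=0$. In (iii) it has $28$ elements by \eqref{eq:shadow}. Let $h$ be harmonic of degree two. Then $p_h$ vanishes to order at least two at $0$ and at $1$. Its coefficient of $\lambda^5$ is zero, since $\calS$ has no nonzero vector of norm $(n-16)/4$. So $p_h$ is a multiple of $\lambda^2(1-\lambda)^2$, and the leading terms in Lemma \ref{lem:poly} give
\[\sum_{x\in D,\ x^2=2}h(x)+2^{20-n}\eps\sum_{u\in\calS_1}h(u)=0.\]
We apply this to $h(x)=(x,y)^2-x^2y^2/n$ and obtain
\[\sum_{x\in D,\ x^2=2}(x,y)^2+\sum_{u\in\calS_1}(u,y)^2=
\begin{cases}4y^2&\text{in (ii)},\\3y^2&\text{in (iii)}.\end{cases}\]
For $y\in A_2$, the roots of $A_2$ alone contribute $6y^2$. This is a contradiction.

In (iv) we have $(r,a)=(16,8)$. Suppose that $x\in\Gamma^*$ has norm $2/3$. As $\Gamma$ is primitive in $P$, there is a vector $x+t\in D$ with $t\in A_2^*$. For the form of $D$ the norm of $x$ is $4/3$, so $t\notin A_2$. After changing $t$ by an element of $A_2$, we may assume that it has norm $2/3$. Then $x+t$ is a root of $D$ that neither lies in $A_2$ nor is orthogonal to it. This forces $m_2\ge12$, whereas $m_2=8$. Hence (3) holds. \qed

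\section{Invariant isotropic vectors and the case of rank 16}\label{sec:16}

We now complete the upper bound in the classification.

\begin{theorem}\label{thm:six}
There are at most six conjugacy classes of admissible involutions. They are distinguished by the rank $r$ and the action on $A_\Lambda$.
\end{theorem}

The main point is that Theorem \ref{thm:theta}(3) describes at most one lattice. To see this, we pass from an invariant isotropic vector to a nodal cubic fourfold. The two lemmas below will be used again in Section \ref{sec:geo}.

\subsection{Reduction to a nodal cubic}
Let $\iota$ be an admissible involution that fixes $e$. It induces an involution $\bar\iota$ of $e^\perp/\bZ e=L$. Let $N\subset L$ be the coinvariant lattice of $\bar\iota$, and let $z\in L$ be the component of $\iota(e')$. For $x\in L$ we have $\iota(x)=\bar\iota x-(\bar\iota x,z)e$, and $\iota^2=\id$ gives $z\in N$. Therefore the projection to $L$ is an isometry
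\begin{equation}\label{eq:kernel}
\Lambda_-\cong\{x\in N:(x,z)\text{ is even}\}.
\end{equation}
Let $\pm\delta_1,\dots,\pm\delta_k$ be the short roots of $N$. Let $R$ be their span, and let $K$ be the orthogonal complement of $R$ in $N$.

\begin{lemma}\label{lem:structure}
The numbers $(\delta_i,z)$ are odd and the $\delta_i$ are pairwise orthogonal, so $r=k+\rank K$. Suppose that $N$ contains no long root. If $\iota$ is stable, then $K$ has rank $0$ or $8$. Otherwise $K\cong E_6(-2)$ or $K$ has rank $10$.
\end{lemma}
\begin{proof}
The numbers are odd by \eqref{eq:kernel}. If $(\delta_i,\delta_j)=\pm1$, then $\delta_i\pm\delta_j$ would be a short root having even product with $z$.

Let $\iota'$ be the product of $\bar\iota$ and the reflections in all the $\delta_i$. Its coinvariant lattice is $K$, and it acts on $A_L=A_\Lambda$ as $\iota$ does. If $N$ has no long root, then $\id_U\oplus\iota'$ is the identity or an admissible involution. Its invariant lattice contains $U$, so its invariants satisfy $r+a\le22$. Now apply Theorem \ref{thm:theta}.
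\end{proof}

\begin{lemma}\label{lem:nodal}
Suppose that $\iota$ is not stable. Let $V$ be a cubic fourfold with at most $ADE$ singularities and with a period $\omega\perp N$, such that all short roots orthogonal to $\omega$ lie in $N$. Then the singularities of $V$ are $k$ nodes, and the following hold.
\begin{enumerate}
\item If $\rank K=10$, then $k\le3$.
\item If $\rank K=6$, then $V$ has an equation $g(x_0,\dots,x_4)+y^2l(x_0,\dots,x_4)$, and all nodes lie in the hyperplane $y=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{lem:vanishing}. As $\wp$ is open, $V$ is a limit of smooth cubics $V_j$ whose periods are very general in $K^\perp$. The Hodge isometry $-\iota'$ is trivial on $A_L$. So it comes from an antisymplectic involution $\phi_j$ of $V_j$, with invariant lattice $K(-1)$. The group $\mathrm{PGL}_6$ acts properly on stable cubics, so a subsequence of the $\phi_j$ converges to an involution $\phi$ of $V$. Since $\phi_j$ sends each vanishing cycle $\delta_i$ to $-\delta_i$, the involution $\phi$ fixes each node.

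In suitable coordinates $\phi(x,y)=(x,-y)$, and $\phi$ fixes the equation $F$ of $V$. There is one variable $y$ if $\rank K=6$, and there are three if $\rank K=10$. At a fixed point with $x=0$, the local equation of $V$ changes sign under $\phi$. A nondegenerate quadratic form in five variables cannot change sign under an involution, as one sees from its determinant. So all nodes lie in $\{y=0\}$. The quadratic part of $F$ at a node has no terms mixing $x$ and $y$, so the nodes of $V$ are also nodes of $\{F(x,0)=0\}$. This proves (2). It also proves (1), since a plane cubic has at most three nodes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:six}}
Let $\iota$ be as in Theorem \ref{thm:theta}(3). The lattice $\Lambda_+$ is indefinite of rank $8$, so we may assume that $\iota$ fixes $e$. A long root $v\in N$ would give a vector $v/3\in N^*\subset\Lambda_-^*$ of square $-2/3$. Hence there is none, and a very general $\omega\perp N$ is the period of a cubic as in Lemma \ref{lem:nodal}. From $k+\rank K=16$ we get $K\cong E_6(-2)$ and $k=10$. By \eqref{eq:kernel}, $\det N=3\cdot2^6$, so $K\oplus R$ has index $2^5$ in $N$.

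The quotient $N/(K\oplus R)$ embeds in $A_R=\bF_2^{10}$ as a binary code $\calC$ of dimension $5$. The lattice $N$ is determined by $\calC$ and by the gluing map $\gamma\colon\calC\to E_6/2E_6$. A word $c$ is represented by the vectors
\[\tfrac12\Big(\kappa+\sum_{i\in c}\delta_i\Big),\qquad\kappa\in\gamma(c),\]
of square $-(\kappa^2+|c|)/2$, where $\kappa^2$ is computed in $E_6$. So all weights $|c|$ are even, and $\gamma$ takes the quadratic form $|c|/2\bmod2$ to $\kappa^2/2\bmod2$.

The $36$ classes of $E_6/2E_6$ with $\kappa^2/2$ odd are represented by roots. Since all short roots of $N$ lie in $R$, there is no word of weight $2$, and no word of weight $4$ in $\ker\gamma$. The vector $z$ gives the word $\mathbf 1$ of weight $10$. Hence all other nonzero words have weight $4$ or $6$, and $\gamma$ is injective.

We claim that $\calC$ is unique up to permutation of the coordinates. View $\calC$ as the space of affine functions on
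\[\mathbb A=\{\xi\in\calC^*:\xi(\mathbf 1)=1\}\cong\bF_2^4.\]
The coordinates define ten points of $\mathbb A$. Let $\mu$ be their multiplicity function. Its Fourier coefficients are $10$, and fifteen times $\pm2$. By Parseval's identity $16\sum\mu^2=160$, so the ten points are distinct. Every nonconstant affine function takes the value $1$ at two or four of the other six points. So these six points span $\mathbb A$ and have sum zero. They are therefore an affine frame together with its sum, which proves the claim.

By Witt's theorem, $\gamma$ is unique up to the orthogonal group of $E_6/2E_6$, which is the Weyl group of $E_6$. Thus $N$ is unique.

It remains to consider the character $x\mapsto(x,z)\bmod2$ of $N$. All products in $K\oplus R$ are even, and $z$ represents $\mathbf 1$. So the restriction of the character to $K\oplus R$ is determined. Two characters with this restriction differ by a linear form on $\calC$, that is, by a sum of coordinates. As $(\delta_i,z)$ is odd, the reflection in $\delta_i$ changes the character by the $i$-th coordinate. By \eqref{eq:kernel}, the lattice $\Lambda_-$ is unique.

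So there are at most six lattices $\Lambda_-$. Each of them determines the genus of $\Lambda_+$. By \cite[Theorem 1.14.2]{Nik}, the indefinite lattice $\Lambda_+$ is unique in its genus and $O(\Lambda_+)\to O(A_{\Lambda_+})$ is onto. As in \cite{MMa}, it follows from \cite[Corollary 1.5.2]{Nik} that $\Lambda_-$ determines the conjugacy class of $\iota$. \qed

\section{Jacobian fibrations and finite groups}\label{sec:jac}

Theorem \ref{thm:groups} will be deduced from the following result.

\begin{theorem}\label{thm:jac}
Every Jacobian fibration $J\to B^\circ$ is the restriction to $B^\circ$ of a Lagrangian fibration $\pi\colon X\to B$, where $X$ is projective of $OG10$ type and has the following properties.
\begin{enumerate}
\item For some $\omega\in\calD$ there is a Hodge isometry $H^2(X,\bZ)\cong U\oplus L_\omega$ sending $\pi^*\calO(1)$ to $e$. In case \textup{(a)}, $\omega$ is a period of $V$.
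\item Every birational transformation of $X$ that fixes $\pi^*\calO(1)$ is affine.
\end{enumerate}
Moreover, every $\omega\in\calD$ occurs in \textup{(1)}.
\end{theorem}

We construct $X$ and compute its period for cubics in Section \ref{sec:ADE}, and for $K3$ surfaces in Section \ref{sec:K3}. Part (2) is proved in Section \ref{sec:affine}.

\subsection{Cubic fourfolds with $ADE$ singularities}\label{sec:ADE}
Let $V=\{F=0\}$, and let $\Omega$ be the standard generator of $H^0(\bP^5,K_{\bP^5}(6))$. For a linear form $b$, put $Y_b=V\cap\{b=0\}$ and $\Omega_b=\Res(\Omega/b)$. For $b\in B^\circ$, Griffiths' description of the Hodge filtration gives an isomorphism
\begin{equation}\label{eq:residue}
T_bB=H^0(Y_b,\calO(1))\longrightarrow H^{2,1}(Y_b),\qquad m\longmapsto\Res\frac{m\,\Omega_b}{F^2}.
\end{equation}
The target is the cotangent space of the fibre $J_b$. So the determinant of \eqref{eq:residue} defines a nowhere vanishing holomorphic $10$-form $\mu_F$ on $J$, which depends holomorphically on $F$.

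\begin{lemma}\label{lem:L2}
The form $\mu_F$ extends holomorphically to every smooth compactification of $J$. In particular, $J$ is not uniruled.
\end{lemma}
\begin{proof}
Let $F_t=F+tF'$ with $F'$ general. For small $t\neq0$, let $X_t$ be the manifold that Theorem \ref{thm:LSV} attaches to $V_t=\{F_t=0\}$. Its symplectic form $\sigma_t$ is the image of
\[\eta_t=\Res(\Omega/F_t^2)\in H^{3,1}(V_t)\]
under an algebraic correspondence \cite[\S1]{LSV}. After a finite base change, this correspondence is defined in families over the punctured disc, and so induces a map of local systems. By \cite[Theorem 1.2]{LSV}, contraction with $\sigma_t$ is multiplication by the class that $\eta_t$ induces in $H^1(Y_b,\Omega^2_{Y_b}(-1))$. This is a fixed multiple of the map \eqref{eq:residue}. Hence $\mu_{F_t}$ is a fixed multiple of $\sigma_t^5$.

We claim that the periods of $\eta_t$ stay bounded as $t\to0$ along a ray. The links of the singular points are rational homology spheres. So $H_4(V_t,\bQ)$ is spanned by vanishing cycles and by cycles away from the singular points, and the periods over the latter converge. Near a singular point, choose coordinates $w_1,\dots,w_5$ in which $F/F'$ is a quasi-homogeneous polynomial $\varphi$ of degree one. For an $ADE$ singularity the sum of the weights exceeds $2$. The period over a vanishing cycle $\delta$ has the form
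\[-\frac{d}{dt}\int_\delta\Res\frac{\rho(w)\,dw_1\cdots dw_5}{\varphi+t},\]
with $\rho$ holomorphic. By homogeneity the integral is a series in powers of $t$ with exponents larger than $1$. This proves the claim.

It follows that the classes $[\sigma_t]$ are bounded in a flat basis, and so are the volumes $\int_{X_t}\sigma_t^5\wedge\bar\sigma_t^5$. By Fatou's lemma, $\mu_F$ is square integrable on $J$. A square integrable holomorphic form of top degree extends across a proper analytic subset.
\end{proof}

As in \cite[\S1]{Sac}, the manifolds $X_t$ and the intermediate Jacobians of all smooth hyperplane sections of the $V_t$, including $t=0$, form a projective family over an open subset of $B\times\Delta$. Take a projective closure over $B\times\Delta$. By Lemma \ref{lem:L2}, Theorem \ref{thm:sacca} applies. After a base change we obtain a smooth family whose central fibre $\pi\colon X\to B$ is of $OG10$ type, and birational to $J$ over $B$.

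The rational map $\pi^{-1}(B^\circ)\dashrightarrow J$ is a morphism, because its source is smooth and the fibres of $J$ contain no rational curves. It pulls $\mu_F$ back to a nonzero section of the trivial bundle $K_X$. So it is \'etale, and hence an isomorphism.

For each $t\ne0$, Theorem \ref{thm:LSV} gives a Hodge isometry $H^2(X_t,\bZ)\cong U\oplus L_{\wp(F_t)}$ sending $\pi^*\calO(1)$ to $e$. There are only countably many isometries of the underlying lattices. So one of them is a Hodge isometry for uncountably many $t$, and then for all $t$, including $t=0$. This proves (1) in case (a). As $U\subset\NS(X)$, the manifold $X$ is projective.

\subsection{$K3$ surfaces of degree two}\label{sec:K3}
Let $(S,h)$ be as in (b). Consider the moduli space of sheaves with Mukai vector $v=2(0,h,-2)$ that are semistable for a $v$-generic polarisation. It maps to $B=|2h|$, and its part over $B^\circ$ is $J$. By \cite[Theorems 1.6 and 1.7]{PR}, it has a symplectic resolution $X$ of $OG10$ type, and $v^\perp$ embeds Hodge isometrically in $H^2(X,\bZ)$. The exceptional divisor is orthogonal to $v^\perp$ and has square $-6$ \cite{Rap}. The class $\pi^*\calO(1)$ corresponds to $\pm(0,0,1)$.

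The vectors $(0,0,1)$ and $(1,-h,0)$ span a copy of $U$ in $v^\perp$, with orthogonal complement $h^\perp\subset H^2(S,\bZ)$. Comparing determinants, we see that the complement of $U$ in $H^2(X,\bZ)$ is an even overlattice of $h^\perp\oplus\langle-6\rangle$ of index two. There is only one such overlattice.

Now let $\omega\in\calD$. If $\omega$ is orthogonal to no long root, it is a period of a cubic by Theorem \ref{thm:LL}. Otherwise let $u$ be a long root orthogonal to $\omega$. Then $u^\perp\subset L$ is even, of signature $(2,19)$ and determinant $-2$. So it is the primitive lattice of a $K3$ surface of degree two, and $L$ is the overlattice of $u^\perp\oplus\bZ u$ of index two. By the surjectivity of the period map for $K3$ surfaces, $(u^\perp,\omega)$ is the primitive cohomology of a pair $(S,h)$. Thus every $\omega$ occurs.

\subsection{Transformations preserving the fibration}\label{sec:affine}
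We prove Theorem \ref{thm:jac}(2). Let $f\in\Bir(X)$ fix $\pi^*\calO(1)$. Then $f$ covers a linear automorphism $\bar f$ of $B$, and it maps general fibres isomorphically onto fibres. So $\bar f$ permutes the irreducible hypersurfaces of $B$ around which $R^1\pi_*\bZ$ has infinite local monodromy. We first show that $\bar f$ is induced by an automorphism $\phi$ of $V$, or of $(S,h)$.

In case (a), the complement of $B^\circ$ consists of the dual variety $V^\vee$ and of one hyperplane for each singular point. The variety $V^\vee$ is a hypersurface. Otherwise the general fibre of the Gauss map would have positive dimension, and would pass through one of the finitely many singular points. That point would lie on all tangent hyperplanes, and $V$ would be a cone. By biduality, $V^\vee$ is not a hyperplane, and its general point gives a cubic threefold with a single node. The vanishing cycle of such a threefold is nonzero, so the monodromy around $V^\vee$ is infinite. Hence $\bar f$ preserves $V^\vee$, and by biduality it is induced by an automorphism of $V$.

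In case (b), the system $|2h|$ maps $S$ with degree two onto a surface $W\subset\bP^5$. This is the Veronese surface or the cone over a rational normal quartic. The branch curve $C$ is a reduced cubic section of $W$, which misses the vertex in the second case \cite{SD}. No component $C_i$ of $C$ is a line, so the $C_i^\vee$ are hypersurfaces. The complement of $B^\circ$ is contained in the union of the $C_i^\vee$, of $W^\vee$, and of finitely many hyperplanes. A general point of $C_i^\vee$ gives an irreducible curve with one node, so the monodromy around $C_i^\vee$ is infinite. By biduality, the automorphism dual to $\bar f$ preserves $C$. It then preserves $W$, which is the intersection of the quadrics containing $C$. As the class group of $W$ is torsion free, it lifts to the double cover, and so to $S$.

In both cases, $f\circ\phi_*^{-1}$ is an automorphism of the generic fibre. So it is a group automorphism $\gamma$ followed by a translation. As a birational transformation of $X$, the map $\gamma$ multiplies the symplectic form by a constant $c$. This form identifies the Lie algebra of $J_b$ with $T_b^*B$, so $\gamma$ acts on the Lie algebra as the scalar $c$. If $c$ were not real, the Hodge decomposition of $H^1(J_b)$ would be the eigenspace decomposition of $\gamma$. It would then be flat, and the monodromy would be finite. Hence $c$ is real, and $\gamma=\pm\id$. This completes the proof of Theorem \ref{thm:jac}. \qed

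\subsection{Proof of Theorem \ref{thm:groups}}
Affine transformations fix the isotropic class $\pi^*\calO(1)$, so (2) implies (1).

Assume (1), and view $G$ as an admissible subgroup of $O(\Lambda)$ that fixes $e$. Let $e''\in\Lambda^G\otimes\bQ$ be the average of the orbit of $e'$, so that $(e,e'')=1$. The orthogonal complement of $\langle e,e''\rangle$ in $\Lambda^G\otimes\bQ$ lies in $L\otimes\bQ$, and its positive index is two. For a very general period $\omega$ in it, we have
\[\omega^\perp\cap(\Lambda\otimes\bQ)=\langle e,e''\rangle\oplus(\Lambda_G\otimes\bQ).\]
Let $X'$ be a compactified Jacobian fibration with $H^2(X',\bZ)=U\oplus L_\omega$, as in Theorem \ref{thm:jac}. The group $G$ acts on $H^2(X',\bZ)$ by orientation preserving isometries that fix the symplectic form.

Consider the invariant classes $\kappa=e''+me$ with $m$ real and $\kappa^2>6$. We claim that no root $v\in\NS(X')$ is orthogonal to $\kappa$. Suppose that one is. If $(v,e)=0$, then $v\in\Lambda_G$, which is excluded. If $(v,e)\neq0$, then the projection of $v$ to $\langle e,e''\rangle$ has square $-\kappa^2(v,e)^2$, and so $v^2<-6$. This proves the claim. Thus all these classes lie in one chamber. This chamber is $G$-invariant, and its closure contains $e$.

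The closure of the ample chamber also contains the nef class $e$. So every wall that separates the two chambers contains $e$. Reflecting in such a wall decreases the product of a rational $\kappa$ with a fixed ample class. After finitely many such reflections we reach the ample chamber. Hence a conjugate of $G$ fixes $e$ and the symplectic form, and preserves the ample chamber. By Theorem \ref{thm:torelli} it is induced by a symplectic group $G'\subset\Bir(X')$, which consists of affine transformations by Theorem \ref{thm:jac}. This proves (2).

If $\rank\Lambda^G\ge5$, then (1) holds by Meyer's theorem. By Theorem \ref{thm:theta}, this covers involutions. Let $G$ have odd prime order $p$. Then $\Lambda_G\otimes\bQ$ is a hermitian space of some dimension $m$ over the $p$-th cyclotomic field. So $\Lambda_G$ has rank $m(p-1)\le20$, and determinant $p^m$ up to squares. Only the case $\rank\Lambda^G=4$ remains, and then $(p,m)$ is $(3,10)$, $(5,5)$ or $(11,2)$. Up to squares, $\det\Lambda^G$ is $-3$, $-15$ or $-3$ respectively. This is a square neither in $\bQ_3$ nor in $\bQ_p$, so the quaternary form $\Lambda^G$ is isotropic over these fields. At all other primes it is even unimodular, and so isotropic. It is also indefinite. The Hasse--Minkowski theorem gives (1). \qed

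\begin{remark}\label{rem:14}
One cannot replace ``of prime order'' by ``cyclic''. Let $g\in M_{24}$ have cycle type $1\cdot2\cdot7\cdot14$, and let it act on the negative definite Leech lattice $\mathbb L$. Its invariant lattice has rank $4$ and determinant $14^2$ \cite{HL}. By \cite[Corollary 1.10.2]{Nik}, there is an even lattice of signature $(3,1)$ that glues with $\mathbb L_g$ to give $\Lambda$. So $g$ extends to $\Lambda$ with $\Lambda_g=\mathbb L_g$. It is admissible, as $\mathbb L_g$ has no short root and its determinant is prime to $3$. Since $-3$ is a square modulo $7$, the lattices $\Lambda$ and $\mathbb L$ are isometric over $\bQ_7$. By Witt cancellation, $\Lambda^g\otimes\bQ_7$ is a multiple of $\langle1,2,7,14\rangle$, which is anisotropic.
\end{remark}

\section{Geometrical realisations of the exceptional involutions}\label{sec:geo}

It remains to treat rows (4)--(6) of Theorem \ref{thm:main}.

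\begin{theorem}\label{thm:exceptional}
In rows \textup{(4)}, \textup{(5)} and \textup{(6)}, the map $f$ is a symplectic birational involution. It is stable with $r=12$ in row \textup{(4)}. It is not stable in the other two rows, where $r=12$ and $r=16$ respectively.
\end{theorem}

Each node of $V$ gives a hyperplane of $B$ whose preimage in $X$ has two components. We choose the section $s$ so that $f$ exchanges these components for every node. The number of nodes then almost determines the class of $f$, by the results of Section \ref{sec:16}.

\subsection{The three constructions}\label{sec:examples}
We define a surface $Z\subset V$ in each row.

In row (5), let $Y=\{\det Q=0\}$ be the section of $V$ by $y=0$. In row (4), put $Q=A+y_0A'$, so that $Y=\{\det Q=0\}$ is the section of $V$ by $y_1=0$. In both rows, let $Z\subset Y$ be the cubic scroll on which the first two rows of $Q$ are linearly dependent (compare \cite{HT}).

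In row (6), write the Segre cubic $Y=V\cap\{y=0\}$ as
\[u_0+u_1+u_2=v_0+v_1+v_2,\qquad u_0^3+u_1^3+u_2^3=v_0^3+v_1^3+v_2^3.\]
Let $Z$ be the sum of the three planes $\{v_i=u_{i+j}\text{ for all }i\}$, where $i,j\in\bZ/3\bZ$.

Let $Z_0\subset V$ be a general linear section of dimension two. For general $b\in B$, the $1$-cycle $(Z-Z_0)\cap Y_b$ has degree zero, so it is homologically trivial on $Y_b$. We define $s(b)\in J_b$ to be its Abel--Jacobi image.

\begin{lemma}\label{lem:examples}
In rows \textup{(4)}, \textup{(5)} and \textup{(6)}, the singularities of $V$ are $4$, $6$ and $10$ nodes respectively. Each node is fixed by $\phi$, and $Z$ has odd multiplicity there. The map $f$ is a symplectic involution.
\end{lemma}
\begin{proof}
In row (5), the threefold $Y$ has six nodes, at the points where $Q$ has rank one. In row (6) it has ten nodes, at the points with all coordinates $u_i,v_i$ equal to $\pm1$. The hyperplane $l=0$ is transverse to $Y$ and misses its nodes. It follows that the singular points of $V$ are the nodes of $Y$, and that they are nodes of $V$.

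In row (4), $c=\det A$ defines the Cayley cubic surface. Its four nodes are the points where $A$ has rank one, and they span $\bP^3$. We have $\det Q=c+y_0^2l_1$ with $l_1=w^TAw$, where $w$ is the vector of signed off-diagonal entries of $A'$. Thus the equation of $V$ is
\begin{equation}\label{eq:cayley}
F=c+y_0^2l_1+y_0y_1l_2+y_1^2l_3.
\end{equation}
Conversely, take general $l_1,l_2,l_3$. In the dual $\bP^3$, the conic of the forms $b_0^2l_1+b_0b_1l_2+b_1^2l_3$ meets the surface of the forms $w^TAw$. So a linear change of $y_0,y_1$ brings \eqref{eq:cayley} to the shape of row (4). We may therefore regard $V$ as a general cubic of the form \eqref{eq:cayley}. By Bertini's theorem it is smooth outside $\{x=0\}\cup\{y=0\}$. It is smooth along $\{x=0\}$, as the $l_i$ are independent. Along $\{y=0\}$ it is singular exactly at the four nodes of $c$. These are nodes of $V$, because $l_2^2-4l_1l_3$ does not vanish there.

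In rows (4) and (5), every node of $V$ is a node of $Y$ at which $Q$ has rank one and $Q_{11}\neq0$. Near this point, $Y$ is defined by the determinant of the $2\times2$ Schur complement of $Q_{11}$. Since the point is a node, the four entries of this matrix are local coordinates on $\bP^4$. The surface $Z$ is defined by the two entries of its first row, and so is smooth at the node. In row (6), the node $(1,\dots,1)$ lies on all three planes. At any other node we may assume that exactly one $u_i$ and one $v_i$ equal $-1$, so it lies on exactly one plane.

In rows (5) and (6) we have $\phi(Z)=Z$, so $\phi_*s=s$ and $f^2=\id$. In row (4), $\phi$ preserves $Y$ and transposes $Q$. The upper left $2\times2$ minor of $Q$ cuts out the divisor $Z+\phi(Z)$ on $Y$. Hence $s+\phi_*s=0$, and again $f^2=\id$.

Finally, translations preserve $\mu_F$, the map $-\id$ changes its sign, and $\phi_*$ multiplies it by $(\det\phi)^5$. So $f$ preserves $\mu_F$, which is a multiple of the fifth power of the symplectic form $\sigma$. As $f^*\sigma=\pm\sigma$, the involution $f$ is symplectic.
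\end{proof}

\subsection{Reducible fibres}
Let $\pi\colon X\to B$ be the compactification of Theorem \ref{thm:jac}, and identify $H^2(X,\bZ)$ with $U\oplus L_\omega$. Let $k$ be the number of nodes. By Theorem \ref{thm:LL} and Lemma \ref{lem:vanishing}, the roots of $L$ orthogonal to $\omega$ are $k$ pairs $\pm\delta_i$ of mutually orthogonal short roots. For a node $p$, let $\Pi_p\subset B$ be the hyperplane of sections through $p$.

\begin{lemma}\label{lem:components}
For each node $p$, the divisor $\pi^*\Pi_p$ is a sum of two distinct prime divisors. Their classes modulo $e$ are $\pm\delta_i$ for some $i$, and every $i$ occurs.
\end{lemma}
\begin{proof}
Measure degrees with an ample class. The roots in $\NS(X)\cap e^\perp$ are the classes $\pm\delta_i+me$. For each $i$, exactly two of them have degree strictly between $0$ and $\deg e$. Call them $E_i$ and $E_i'=e-E_i$. They are effective by Theorem \ref{thm:torelli}(2).

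A prime component of a divisor in one of these classes is orthogonal to the nef class $e$, and has smaller degree than $e$. So it has negative square, and its class is a multiple of some $E_j$ or $E_j'$. As the $\delta_j$ are independent, a nontrivial decomposition of $E_i$ or $E_i'$ would contain some $E_j+E_j'=e$. This is impossible for reasons of degree. So $E_i$ and $E_i'$ are classes of prime divisors, whose sum is the preimage of a hyperplane.

Since $\pi$ is equidimensional, a hyperplane that meets $B^\circ$ has irreducible preimage. The only hyperplanes that miss $B^\circ$ are the $\Pi_p$. We obtain an injection from the set of indices $i$ to the set of nodes, and both sets have $k$ elements.
\end{proof}

\begin{lemma}\label{lem:log}
Let $\Delta\subset B$ be a small disc in a general line, centred at a point of $\Pi_p$. Over the punctured disc $\Delta^*$, the section $s$ does not lift to a holomorphic section of the bundle of Lie algebras of $J$.
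\end{lemma}
\begin{proof}
Let $\calY\to\Delta$ be the family of hyperplane sections. The central fibre $Y_0$ has a node at $p$ and no other singularity. The total space is smooth outside $p$, and isomorphic to $V$ near $p$. Let $\zeta\in H^4(\calY\setminus\{p\},\bZ)$ be the class of the pull-back of $Z-Z_0$.

The link of $p$ in $V$ is the tautological circle bundle over a smooth quadric threefold. By the Gysin sequence, its fourth cohomology group is $\bZ/2\bZ$, generated by the class of a line on the quadric. The restriction of $\zeta$ to the link is the degree of the projectivised tangent cone of $Z$, taken modulo $2$. It is nonzero by Lemma \ref{lem:examples}.

Over $\Delta^*$, the class $\zeta$ vanishes on the fibres. So it restricts to an element of
\[H^1(\Delta^*,H^3(Y_t,\bZ))\subset H^4(\calY\setminus Y_0,\bZ).\]
This element is the class of the normal function $s$, that is, the obstruction to lifting it \cite[\S8.2.2]{Voi}. If it vanished, then $\zeta$ would be the Gysin image of a class in $H^2(Y_0\setminus\{p\},\bZ)$.

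Projection from $p$ identifies the blow-up of $Y_0$ at $p$ with the blow-up of $\bP^3$ along a smooth curve of type $(2,3)$. Let $H$ and $E$ be the plane class and the exceptional class of the latter blow-up. The divisor over $p$ has class $2H-E$, and the hyperplane class of $Y_0$ is $3H-E$. So $H^2(Y_0\setminus\{p\},\bZ)$ is generated by the hyperplane class, which vanishes near $p$. Then $\zeta$ would vanish on the link, a contradiction.
\end{proof}

\begin{lemma}\label{lem:swap}
For each node $p$, the involution $f$ exchanges the two components of $\pi^*\Pi_p$.
\end{lemma}
\begin{proof}
As $\phi(p)=p$, the involution $f$ permutes the two components. Near a general point of $\Pi_p$, the sections $0$ and $s$ are regular, and so they take values in the locus where $\pi$ is smooth. Let $E$ be the component met by the zero section. Since $E\to\Pi_p$ has a rational section through its smooth locus, its general fibre $E_b$ is irreducible.

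A local holomorphic $1$-form $\xi$ on $B$ defines, through $\sigma$, a vertical vector field on $X$. Let $\exp\xi$ be its flow at time one. Over $B^\circ$ this is the translation by the exponential of $\xi$. Where $\pi$ is smooth, the orbits of these flows are open in the fibres. So the smooth points of $\pi$ in $E_b$ form a single orbit.

Suppose that $f(E)=E$. The map $f$ conjugates flows to flows, and it is a local isomorphism at a general point of $E$. Hence it is a local isomorphism at $0(b)$, for general $b\in\Pi_p$. Since $f$ maps the zero section to $s$, the section $s$ also meets $E$ over the general point of $\Pi_p$. Thus $0(b)$ and $s(b)$ lie in the same orbit. By the inverse function theorem, $s=(\exp\xi)\circ0$ for a holomorphic $1$-form $\xi$ near $b$. This contradicts Lemma \ref{lem:log}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exceptional}}
The involution $f$ induces an admissible involution $\iota$ that fixes $e$. We use the notation of Section \ref{sec:16}. Since $f$ is symplectic, $N$ is orthogonal to $\omega$. By Lemmas \ref{lem:components} and \ref{lem:swap}, it contains all the $\delta_i$. So Lemmas \ref{lem:structure} and \ref{lem:nodal} apply to $V$. As $k>3$, they give
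\[r\in\{k,\ k+8\}\ \text{ if $\iota$ is stable},\qquad r=k+6\ \text{ otherwise}.\]
A stable involution has $r\in\{8,12\}$. So for $k=6$ and $k=10$ the involution is not stable, and $r=12$ and $r=16$ respectively.

For $k=4$ it remains to show that $\iota$ is stable. Suppose not. By Lemma \ref{lem:nodal}(2), there is a vector $(\mathbf a,\mathbf b)\in\bC^4\oplus\bC^2$ outside the span of the nodes, such that the derivative of $F$ along it is a quadratic form of rank at most two. The nodes span $\{y_0=y_1=0\}$, so $\mathbf b\neq0$. By \eqref{eq:cayley}, the Hessian matrix of this quadratic form is
\[\begin{pmatrix}\operatorname{Hess}_c(\mathbf a)&C\\C^T&C'\end{pmatrix}.\]
Here $C'$ is linear in $\mathbf a$, and the columns of $C$ are the coefficients of $2b_0l_1+b_1l_2$ and $b_0l_2+2b_1l_3$. These two forms are independent, so the last two columns span the column space.

Let $o\in\bC^4$ span the common kernel of $l_1,l_2,l_3$. Then $(o,0)$ is orthogonal to the last two columns, and hence to all columns. Thus
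\[\operatorname{Hess}_c(o)\,\mathbf a=\operatorname{Hess}_c(\mathbf a)\,o=0.\]
As the $l_i$ are general, $o$ does not lie on the Hessian surface of the Cayley cubic. So $\mathbf a=0$. But then the matrix has rank four, a contradiction. \qed

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:torelli} and \ref{thm:six}, there are at most six classes, distinguished by $r$ and by the action on $A_\Lambda$. Rows (1)--(3) realise three of them by \cite[Theorem 5.1]{MMa} (see also \cite[Proposition 3.5]{Mar26}). Rows (4)--(6) realise the other three by Theorem \ref{thm:exceptional}.
\end{proof}

\end{document}
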